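\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbf M}
\newcommand{\MC}{\mathsf C}
\DeclareMathOperator{\sign}{sign}

\title{The Limits of Eventual Sign Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Nakanishi conjectured that the $c$-vectors of a cluster algebra of geometric type become sign-coherent along every monotone balanced mutation sequence. Burcroff and Neville proved that this happens with probability $1$ for mutation-infinite quivers. We show that the conjecture is false for every connected mutation-infinite skew-symmetrizable matrix of rank at least $4$, and true in rank at most $3$. For sequences that enter a fork, we give a necessary and sufficient combinatorial condition for eventual sign coherence. We also extend the almost-sure theorem to skew-symmetrizable matrices, with an exponential tail bound that is uniform in the matrix and the coefficients.
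\end{abstract}

\maketitle

\section{Introduction}

A \emph{cluster algebra} of geometric type is governed by a skew-symmetrizable $n\times n$ integer matrix $B$ together with some additional \emph{frozen rows}. The columns of the frozen part are the \emph{$c$-vectors}, and all of this data evolves by \emph{mutation}. When the frozen part starts as the identity matrix, no $c$-vector ever has two entries of opposite sign. This \emph{sign coherence} was conjectured by Fomin and Zelevinsky \cite{FZ4}. It was proved for quivers by Derksen, Weyman and Zelevinsky \cite{DWZ}, and in general by Gross, Hacking, Keel and Kontsevich \cite{GHKK}.

Gekhtman and Nakanishi \cite{GN} observed that arbitrary frozen rows seem to become sign-coherent after enough mutations. Their \emph{asymptotic sign coherence conjecture} (Conjecture~\ref{conj}) predicts this along every sequence that is \emph{monotone}, meaning that it moves steadily away from the initial seed, and \emph{balanced}, meaning that it uses each vertex with positive frequency. They proved it in rank $2$ and for one sequence on the Markov quiver. Burcroff and Neville \cite[Theorem 1.1]{BN} then showed that for a mutation-infinite quiver, a random sequence is eventually sign-coherent with probability $1$. They also proved the conjecture for mutation-abundant quivers of rank $3$.

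Our main result decides the conjecture for every mutation-infinite matrix. In particular, ``with probability $1$'' cannot be upgraded to ``for every monotone balanced sequence'' for any such matrix of rank at least $4$.

\begin{thm}[cf.\ Theorems~\ref{thm:counter} and~\ref{thm:low}]\label{thm:main}
Let $B$ be a connected skew-symmetrizable matrix of rank $n$.
\begin{enumerate}
\item If $n\ge4$ and $B$ is mutation-infinite, then the asymptotic sign coherence conjecture fails for $B$. There are an eventually periodic, monotone, balanced sequence and two frozen rows that have opposite signs at one fixed vertex at all sufficiently large times.
\item If $n\le 3$, then the conjecture holds for $B$, even for sequences that are only weakly balanced.
\end{enumerate}
\end{thm}

The smallest counterexamples can be checked by hand (Example~\ref{ex:counter}). They run through Warkentin's \emph{forks} \cite{W}, which make up most of the mutation graph. In this region we determine exactly which sequences fail. To a sequence $\M$ that enters a fork we attach a directed graph $G(\M)$ on the $n$ mutable vertices. It depends only on $\M$ and the orientation of the fork.

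\begin{thm}[cf.\ Theorem~\ref{thm:criterion}]\label{thm:introcrit}
Let $n\geq3$. A reduced, weakly balanced sequence $\M$ that enters a fork satisfies the conclusion of the conjecture if and only if $G(\M)$ is strongly connected.
\end{thm}

No assumption is made here on how the frozen rows are attached. The key step is that an entry of a frozen row at a vertex which is never mutated stays bounded along forks (Lemma~\ref{lem:bounded}).

Finally, we strengthen the theorem of Burcroff and Neville itself. We allow skew-symmetrizable matrices, as they anticipated in \cite[Section 7]{BN}, and we obtain a uniform rate.

\begin{thm}\label{thm:random}
For each $n\ge3$ there are constants $C$ and $\rho<1$ with the following property. Let $B$ be a connected mutation-infinite skew-symmetrizable matrix of rank $n$, with $m$ nonzero real frozen rows. Mutate at independent, uniformly random vertices. Then, with probability at least $1-mC\rho^T$, at every time $t\ge T$ the frozen rows have no zero entries and all have the same sign vector.
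\end{thm}

We do not decide the conjecture for individual mutation-finite matrices of rank at least $4$. Nor do we classify the sequences of rank at least $4$ that never enter a fork. Proposition~\ref{prop:red} gives partial information in both cases.

\textbf{Additional related work.}
The closest work is \cite{BN}, whose \emph{ice forks} are the model for our regular rows. Signs of $c$-vectors along forks were described earlier by Ervin \cite{E} and used in \cite{EJLN,Gr}. Akagi and Chen \cite{AC} described them for cluster-cyclic matrices of rank $3$. Ishibashi and Kano \cite{IK} studied sign stability for the Coxeter transformations that appear in Section~\ref{sec:low}. Lemma~\ref{lem:bounded} and Proposition~\ref{prop:red} were suggested by the $E$-invariant of \cite{DWZ} and by tropical $F$-polynomials (see \cite{CFM} for recent work), although the proofs use neither.

\textbf{Structure of the paper.}
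Section~\ref{sec:prelim} fixes notation and adapts the basic facts about forks. We prove Theorem~\ref{thm:introcrit} in Section~\ref{sec:forks} and Theorem~\ref{thm:random} in Section~\ref{sec:random}. Section~\ref{sec:counter} constructs the counterexamples, and Section~\ref{sec:low} treats rank $3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices and mutation}
Let $B=(b_{ij})$ be an $n\times n$ integer matrix with $d_ib_{ij}=-d_jb_{ji}$ for some positive integers $d_i$. We call $n$ the \emph{rank}. We write $i\to j$ when $b_{ij}>0$, and we call $B$ \emph{connected} or \emph{acyclic} if this graph is. Put $[x]_+=\max(x,0)$. Mutation at $k$ sends a row $a\in\R^n$ to the row $a'$ given by
\begin{equation}\label{eq:mut}
a'_k=-a_k,\qquad
a'_j=\begin{cases}a_j+|b_{kj}|\,a_k&\text{if }a_kb_{kj}>0,\\ a_j&\text{otherwise}\end{cases}\qquad(j\ne k).
\end{equation}
The matrix $\mu_kB$ is obtained by negating row $k$ and applying \eqref{eq:mut} to the other rows. Mutation is an involution, preserves connectedness, and commutes with the \emph{reversal} $(B,a)\mapsto(-B,-a)$. We call $B$ \emph{mutation-infinite} if it can be mutated to infinitely many matrices.

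Replacing $b_{ij}$ by $b_{ij}\sqrt{d_i/d_j}$ and $a_j$ by $a_j/\sqrt{d_j}$ preserves signs and commutes with mutation. It makes $B$ a real skew-symmetric matrix. \emph{We use this normalization unless we say otherwise}, and we call $|b_{ij}|$ the \emph{weight} between $i$ and $j$. The square of each weight is an integer. An \emph{integer row} is one that has integer entries before normalizing.

\subsection{Mutation sequences and sign coherence}
For a sequence $\M=m_1m_2\cdots$ of vertices, $B^{(t)}$ and $a^{(t)}$ denote the results of the first $t$ mutations. The sequence is \emph{reduced} if $m_t\ne m_{t+1}$ for all $t$. It is \emph{weakly balanced} if every vertex occurs infinitely often, and \emph{balanced} if every vertex occurs with positive lower density.

The \emph{principal framing} of $B$ has the identity matrix as its frozen part. Its \emph{mutation graph} has a vertex for each labeled extended matrix obtained from it, and an edge for each mutation. We call $\M$ \emph{monotone} if each step increases the distance from the initial vertex in this graph.

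\begin{defn}
A sequence $\M$ is \emph{coherent} for $B$ if there are $\sigma^{(t)}\in\{+,-\}^n$ such that every nonzero integer row $a$ satisfies $\sign a^{(t)}=\sigma^{(t)}$ for all sufficiently large $t$.
\end{defn}

\begin{conj}[{\cite[Conjecture 2.3]{GN}}]\label{conj}
If $B$ is connected, then every monotone balanced sequence is coherent for $B$.
\end{conj}

Mutation permutes the nonzero integer rows, so coherence depends only on the tail of $\M$.

\subsection{Forks}
We relax Warkentin's definition \cite[Definition 2.1]{W} so as to include real weights, equalities, and acyclic quivers.

\begin{defn}
Let $B$ be a real skew-symmetric matrix on a set $V$ of at least two vertices. The pair $(B,r)$ is a \emph{weak fork} with \emph{point of return} $r$ if
\begin{itemize}
\item all weights are at least $2$;
\item the restriction of $B$ to $V\setminus\{r\}$ is acyclic;
\item $b_{ij}\ge\max(b_{ri},b_{jr})$ whenever $j\to r\to i$.
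\end{itemize}
It is \emph{cyclic} if $r$ is neither a source nor a sink, and \emph{strong} if it is cyclic and all weights exceed $2$. A \emph{forward path} is a reduced sequence that does not begin with $r$. A reduced sequence \emph{enters a fork} if $(B^{(t)},m_t)$ is a weak fork for some $t$.
\end{defn}

The arrows order $V\setminus\{r\}$ linearly, and the out-neighbors of $r$ come before its in-neighbors. For $k\ne r$, extend this order to the \emph{$k$-order} on $V$ by putting $r$ first if $r\to k$ and last if $k\to r$. Then $i\to k$ exactly when $i$ precedes $k$. So in a mutation at $k$, \emph{a positive entry $a_k$ increases the later entries, and a negative one decreases the earlier entries.}

The next two lemmas are versions of \cite[Lemmas 2.5 and 2.8]{W}; for the order, see \cite[Section 3]{E}.

\begin{lem}\label{lem:fork}
If $(B,r)$ is a weak fork and $k\ne r$, then $(\mu_kB,k)$ is a weak fork. Its order on $V\setminus\{k\}$ is the $k$-order, and no weight has decreased. If $(B,r)$ is cyclic or strong, then so is $(\mu_kB,k)$. In the strong case the sum of the weights strictly increases.
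\end{lem}

\begin{proof}
By reversal, assume $r\to k$. Then $r\to i$ for every other $i$ preceding $k$. Apart from reversing the arrows at $k$, mutation changes only the weights between $i$ and $j$ with $i\to k\to j$, and there $b'_{ij}=b_{ij}+b_{ik}b_{kj}$. If $b_{ij}>0$, this exceeds $b_{ij}$, $b_{ik}$ and $b_{kj}$. Otherwise $i=r$ and $j\to r\to k$, so
\[b'_{rj}\ge(b_{rk}-1)b_{kj}\ge b_{kj}\ge\max(b_{rk},|b_{rj}|).\]
The middle inequality is strict if $b_{rk}>2$. Finally, in a cyclic weak fork $k$ lies on an oriented triangle, so at least one such pair $i,j$ exists.
\end{proof}

\begin{lem}\label{lem:tree}
Let $x$ be a vertex of the mutation graph whose mutable part is a strong fork, and let $\mathcal T$ be the set of endpoints of forward paths from $x$. If the initial vertex is not in $\mathcal T$, then a shortest path to $x$ followed by any forward path is monotone. This proviso holds after replacing $x$ by a suitable forward neighbor.
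\end{lem}

\begin{proof}
At the end of a nonempty forward path the sum of the weights is larger than at $x$, and the last letter is the only mutation that lowers it. So a forward path is determined by its endpoint. Hence $\mathcal T$ spans a tree, and the only edge leaving $\mathcal T$ is the one at the point of return of $x$. The $n-1\ge2$ subtrees at the forward neighbors of $x$ are disjoint, so one of them misses the initial vertex.
\end{proof}

\section{Forks and a criterion for coherence}\label{sec:forks}

We first describe the signs that frozen rows are expected to follow along a forward path.

\begin{defn}
A sign vector $\sigma\in\{+,-\}^V$ is \emph{compatible} with a weak fork $(B,r)$ if
\begin{itemize}
\item[(S1)] there is no arrow $i\to j$ with $i,j\ne r$, $\sigma_i=+$ and $\sigma_j=-$;
\item[(S2)] $\sigma_i=-\sigma_r$ whenever $\sigma_rb_{ri}>0$.
\end{itemize}
Under a mutation at $k\neq r$ we update $\sigma$ by
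\begin{equation}\label{eq:sigma}
\sigma'_k=-\sigma_k,\qquad \sigma'_r=\sign b_{kr},\qquad \sigma'_i=\sigma_i\quad(i\ne k,r).
\end{equation}
This mutation \emph{feeds} the vertex $j$ if $\sigma_kb_{kj}>0$.
\end{defn}

Compatible sign vectors exist: take $\sigma_i=\sign b_{ir}$ for $i\ne r$, and either value of $\sigma_r$. Lemma~\ref{lem:regular} will show that \eqref{eq:sigma} preserves compatibility. Two facts about a forward path follow directly from \eqref{eq:sigma}.
\begin{itemize}
\item[(F1)] Once every vertex has been mutated and one more step has been taken, $\sigma$ no longer depends on its initial value.
\item[(F2)] In three consecutive mutations $k,j,k$, the last one feeds $j$. Indeed, the mutation at $j$ sets $\sigma_k$ equal to the new sign of $b_{kj}$.
\end{itemize}

For a weakly balanced forward path $\M$, let $G(\M)$ be the directed graph on $V$ with an edge from $k$ to $j$ if infinitely many mutations at $k$ feed $j$. By (F1), it does not depend on the initial choice of $\sigma$. Our goal in this section is the following.

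\begin{thm}\label{thm:criterion}
Let $B$ be a skew-symmetrizable matrix of rank $n\ge3$ such that $(B,r)$ is a weak fork. A weakly balanced forward path $\M$ is coherent if and only if $G(\M)$ is strongly connected. In that case the eventual signs are given by \eqref{eq:sigma}.
\end{thm}

\begin{defn}
Let $\epsilon\ge0$. A row $a$ is \emph{$\epsilon$-regular} for a compatible $\sigma$ if $\sigma_ia_i\ge\epsilon$ for all $i$, and $|a_i|\ge|a_r|+\epsilon$ whenever $\sigma_rb_{ri}>0$. We say \emph{regular} for $0$-regular.
\end{defn}

The next lemma is a variant of \cite[Section 3]{BN} and \cite[Proposition 5.2]{E}.

\begin{lem}\label{lem:regular}
Let $\sigma$ be compatible with $(B,r)$, and mutate at $k\ne r$. Then $\sigma'$ is compatible with $(\mu_kB,k)$. If $a$ is $\epsilon$-regular for $\sigma$, then $a'$ is $\epsilon$-regular for $\sigma'$. Moreover $|a'_j|=|a_j|$ if $j$ is not fed, while
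\[|a'_j|\ge\max\bigl(|a_j|,\ (|b_{kj}|-1)|a_k|\bigr)+\epsilon\qquad\text{if $j$ is fed.}\]
\end{lem}

\begin{proof}
By reversal, assume $\sigma_k=+$. The fed vertices are then those after $k$ in the $k$-order, and they are also the $j$ with $\sigma'_kb'_{kj}>0$. All of them have $\sigma'_j=+$, by (S1) and \eqref{eq:sigma}. This gives (S2) for $\sigma'$. Condition (S1) persists because $r$ is placed first with sign $-$ or last with sign $+$.

If $r\to k$, then $\sigma_r=-$ by (S2). So a vertex other than $k$ that is not fed keeps both its sign and its entry. If $j$ is fed and $\sigma_j=+$, then $a'_j=a_j+b_{kj}a_k$ and the bound is clear. The remaining case is $j=r$ with $\sigma_r=-$. Here $\sigma_rb_{rk}>0$, so $a_k\ge|a_r|+\epsilon$ and
\[a'_r=b_{kr}a_k-|a_r|\ge(b_{kr}-1)a_k+\epsilon\geq |a_r|+\epsilon.\]
Since all weights are at least $2$, these bounds make $a'$ $\epsilon$-regular.
\end{proof}

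We now turn to arbitrary rows.

\begin{lem}\label{lem:bounded}
Let $(B,r)$ be a weak fork on $V$, let $v\ne r$, and let $a\in\R^V$. Then the entry of $a$ at $v$ is bounded over all forward paths that never mutate at $v$.
\end{lem}

\begin{proof}
By reversal it suffices to find an upper bound. Let $L$ be the set of vertices other than $r$ with an arrow to $v$. List $L\cup\{r,v\}$ with $r$ first and the others in their usual order, so that $v$ is last. For $S\subseteq L\cup\{r\}$, define a vector $p=p^S$ by
\[p_v=1,\qquad p_i=\sum_{j\text{ after }i}b_{ij}p_j\quad(i\in S),\qquad p_i=0\quad\text{otherwise}.\]
Only $p_r$ can be negative. Call $S$ \emph{admissible} if $p_r\ge0$, and set
\[\Phi=\max_{S\text{ admissible}}\langle a,p^S\rangle.\]
Taking $S=\varnothing$ gives $\Phi\ge a_v$. It therefore suffices to show that a mutation at $k\ne r,v$ does not increase $\Phi$.

Use primes for objects after the mutation; all arrows below refer to $B$. By Lemma~\ref{lem:fork}, $L'$ consists of the vertices other than $k$ that precede $v$ in the $k$-order. So $L'\subseteq L\cup\{r\}$, and the two lists order $L'\cup\{v\}$ in the same way. Let $S'\subseteq L'\cup\{k\}$ be admissible for $(\mu_kB,k)$, with vector $q\ge0$. Put
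\[I=\sum_{i\to k}b_{ik}q_i,\qquad O=\sum_{k\to j}b_{kj}q_j.\]
Then $q_k=I-O$ if $k\in S'$, and $q_k=0$ otherwise. By \eqref{eq:mut},
\[\langle a',q\rangle=\sum_{j\ne k}a_jq_j+a_kX,\qquad
X=\begin{cases}O-q_k&\text{if }a_k\ge0,\\ I-q_k&\text{if }a_k<0.\end{cases}\]
We find an admissible $S$ with $\langle a',q\rangle\le\langle a,p^S\rangle$.

\textbf{Case 1.} Suppose $v\to k$. All of $L'\cup\{v\}$ precedes $k$, so $O=0$ and the weights within this set are unchanged. Hence $S=S'\setminus\{k\}$ is admissible, and $p^S$ agrees with $q$ away from $k$ and vanishes at $k$. Since $q_k\in\{0,I\}$, we have $a_kX\le0$, as required.

\textbf{Case 2.} Suppose $k\to v$, and take $S=S'\cup\{k\}$. We have $b'_{ij}=b_{ij}+b_{ik}b_{kj}$ for $i\to k\to j$. By descending induction along the list, $p^S_k=O$ and $p^S$ agrees with $q$ away from $k$. In particular $S$ is admissible, and it suffices to show $a_kX\le a_kO$.

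This is clear if $a_k\ge0$. If $a_k<0$ and $k\in S'$, then $X=O$. So assume $a_k<0$ and $k\notin S'$, which gives $X=I$. If $S'$ contains a vertex $i$ with $i\to k$, then the fork inequality $b'_{ij}\ge b_{kj}$ for $(\mu_kB,k)$ gives
\[q_i\ge\sum_{k\to j}b'_{ij}q_j\ge O.\]
Thus $I\ge O$, as required. If $S'$ contains no such vertex, then $I=0$ and $q=p^{S'}$. In this case $\langle a',q\rangle=\langle a,p^{S'}\rangle$, and we take $S=S'$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $G(\M)$ is not strongly connected. Then there is a nonempty proper subset $S\subset V$ that, after some time, is never fed from outside $S$. Choose $j\notin S$ and a later time $t$ with $m_t\ne j$. Let $a^{(t)}$ be an integer row supported at $j$, with sign $\sigma^{(t)}_j$. This row is regular, so by Lemma~\ref{lem:regular} a mutation at $k$ alters only the entries at $k$ and at fed vertices. It alters nothing if $a_k=0$. The entries on $S$ therefore vanish forever, and $\M$ is not coherent.

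Now suppose that $G(\M)$ is strongly connected. Define a row $w$ by $w_r=2\sigma_r$ and $w_i=N\sigma_i$ for $i\ne r$, where $N$ is at least $3$ and at least every weight. This row is $1$-regular, and every vertex is fed infinitely often. So $|w_i^{(t)}|\to\infty$ for all $i$, by Lemma~\ref{lem:regular}.

Adjoin a vertex $v$ with $b_{vi}=w_i=-b_{iv}$. By (S1) and (S2), the result is a weak fork with point of return $r$. Let $a$ be a nonzero integer row, extended by $a_v=0$. At time $t$, a mutation at any $k\ne m_t$ in $V$ would change the entry at $v$ by
\[\pm\,|w_k^{(t)}|\cdot\bigl[-\sigma_k^{(t)}a_k^{(t)}\bigr]_+ .\]
By Lemma~\ref{lem:bounded}, this quantity is bounded independently of $t$ and $k$. Nonzero entries of integer rows are bounded away from $0$. Hence $\sigma_k^{(t)}a_k^{(t)}\ge0$ for all large $t$ and all $k\ne m_t$. The same holds for $k=m_t$, because step $t$ negates both factors.

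Next we show that $a$ becomes regular. Let $t$ be large. If step $t$ feeds a vertex $j\ne m_{t-1}$, then $j$ and $m_t$ had the same sign by (S1), so $|a_j^{(t)}|\ge|a_{m_t}^{(t)}|$. The only inequality in the definition of regularity that can fail at time $t$ is thus the one for $m_{t-1}$. But the proof of Lemma~\ref{lem:regular} uses this inequality only for the vertex being mutated. Since $n\ge3$, we can choose $t$ with $m_{t+1}\ne m_{t-1}$, and then $a^{(t+1)}$ is regular.

From then on, nonzero entries stay nonzero, and a vertex fed by a nonzero entry becomes nonzero. By strong connectivity, eventually no entry vanishes and $\sign a^{(t)}=\sigma^{(t)}$.
\end{proof}

\begin{rem}
By (F2), the criterion holds if every pattern $k,j,k$ with $j\neq k$ occurs infinitely often in $\M$.
\end{rem}

\section{Almost sure coherence}\label{sec:random}

To prove Theorem~\ref{thm:random}, we show that regularity can always be reached quickly. In this section, \emph{bounded} means bounded in terms of $n$ alone.

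\begin{lem}\label{lem:lock}
Let $(B,r)$ be a cyclic weak fork on $n$ vertices, and let $a$ be a real row. Some forward path of bounded length makes $a$ regular for a compatible sign vector. If instead $B$ has two vertices and weight at least $2$, then $a$ is already regular for a suitable choice of $r$ and $\sigma$.
\end{lem}

\begin{proof}
Suppose first that $B$ is $i\to j$. If $a_i\le0$, take $r=i$ and $\sigma_i=-$. If $a_j\ge0$, take $r=j$ and $\sigma_j=+$. Otherwise let $r$ be a vertex whose entry is smallest in absolute value. Choose the remaining signs to match $a$.

In the cyclic case we enlarge a set $S$ which contains the point of return and on which $a$ is regular. To start, choose $\sigma_r$ with $\sigma_ra_r\ge0$, a vertex $k$ with $\sigma_rb_{rk}<0$, and $\sigma_k$ with $\sigma_ka_k\ge0$. Then $S=\{r,k\}$ works.

Let $j\notin S$. By the definition of a weak fork, row $j$ of $B$ restricted to $S$ is regular for its own sign vector, and this sign vector is compatible. Follow a forward path inside $S$ that mutates every vertex of $S$ and then takes one more step. By Lemma~\ref{lem:regular} and (F1), we now have $\sigma_i=\sign b_{ji}$ for all $i\in S$. So no arrow between $j$ and $S$ can violate (S1), whatever the value of $\sigma_j$. Also $\sigma_rb_{rj}<0$ for the current point of return $r$. Choosing $\sigma_j$ with $\sigma_ja_j\ge0$ therefore makes $a$ regular on $S\cup\{j\}$.
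\end{proof}

For quivers, the next result is essentially \cite[Theorem 5.1]{W}. We follow Warkentin's plan of adding one vertex at a time.

\begin{prop}\label{prop:reach}
A connected mutation-infinite skew-symmetrizable matrix can be mutated to a strong fork in a bounded number of steps.
\end{prop}

\begin{proof}
Only finitely many skew-symmetrizable integer matrices of rank $n$ have all weights at most $2$. So boundedly many mutations produce a weight greater than $2$, and hence at least $\sqrt5$. Let $S$ consist of its two endpoints. Note that $n\ge3$.

Inductively, suppose that the restriction of $B$ to $S$ is a weak fork with all weights at least $\sqrt5$, and that it is cyclic if $|S|\ge3$. Choose $v\notin S$ adjacent to $S$, and let $a$ be row $v$ restricted to $S$. Its nonzero entries always have absolute value at least $1$. By Lemma~\ref{lem:lock}, boundedly many mutations in $S$ make $a$ regular. Fix $k$ with $a_k\ne0$.

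In a run $k,j,k,j,\dots$, each mutation from the third onward feeds the other vertex, by (F2). By Lemma~\ref{lem:regular}, the fed entry becomes at least $\sqrt5-1$ times as large as the mutated entry in absolute value. One run of bounded length for each $j$ thus makes all entries exceed $2$ in absolute value.

Take one more step of the last run, at a vertex $l$. Every fed vertex $j$ then satisfies
\[|a'_j|\ge(|b_{lj}|-1)|a_l|\ge\max(|b_{lj}|,|a_l|).\]
Together with (S1) and (S2), this says that the restriction to $S\cup\{v\}$ is a weak fork with point of return $l$. It is cyclic because some vertex was fed, and all its weights exceed $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By a union bound it suffices to treat two rows, possibly equal. Call a state \emph{locked} if its mutable part is a strong fork and both rows are regular for the same $\sigma$, with no zero entries.

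Any state can be locked in at most $D=D(n)$ steps, as follows. Reach a strong fork by Proposition~\ref{prop:reach}. Make the first row regular by Lemma~\ref{lem:lock}, and remove its zeros using (F2). Do the same for the second row; the first stays regular and free of zeros by Lemma~\ref{lem:regular}. Finally, make the two sign vectors agree using (F1). Hence, whatever the past, the waiting time $W$ for a locked state satisfies $\Pr(W>jD)\le(1-n^{-D})^j$.

From a locked state with point of return $r$, view the subsequent mutations as a walk on the $n$-regular tree. Let $H$ be the time it takes to cross the edge labeled $r$ at the starting vertex. Until then, the walk is at the end of a forward path, so the state stays locked. Its depth increases with probability $(n-1)/n$ and decreases with probability $1/n$. Thus $\Pr(H<\infty)=1/(n-1)\le\frac12$, and $\Pr(H=t)$ decays exponentially in $t$.

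We can therefore choose $\epsilon>0$ and $\kappa$, depending only on $n$, such that
\[\mathbb E\,e^{\epsilon W}\le\kappa\qquad\text{and}\qquad \kappa\;\mathbb E\bigl[e^{\epsilon H};\,H<\infty\bigr]\le\tfrac34.\]
Wait alternately for a lock and for a crossing. Let $\Theta$ be the time of the first lock that is not followed by a crossing. By the strong Markov property, $\mathbb E\,e^{\epsilon\Theta}\le\kappa\sum_{j\ge0}(3/4)^j=4\kappa$. So $\Pr(\Theta>T)\le4\kappa e^{-\epsilon T}$, and the state is locked at all times $t\ge\Theta$.
\end{proof}

Since there are only countably many integer rows, a random sequence is almost surely coherent.

\section{Counterexamples}\label{sec:counter}

Theorem~\ref{thm:criterion} suggests looking for a balanced sequence in which some vertex is never fed. Such sequences exist as soon as there are four vertices.

\begin{thm}\label{thm:counter}
Let $B$ be a connected mutation-infinite skew-symmetrizable matrix of rank $n\ge4$. There are an eventually periodic, monotone, balanced sequence, a vertex $k$, and integer rows $a,\tilde a$ such that $a_k^{(t)}\tilde a_k^{(t)}<0$ for all sufficiently large $t$.
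\end{thm}

\begin{lem}\label{lem:block}
Let $n\geq4$. Let $(B,0)$ be a weak fork on $\{0,1,\dots,n-1\}$ with order $1,2,\dots,n-1$, and suppose that $0\to2$. Let $a$ be a row with
\[a_1+b_{01}[a_0]_+<0\qquad\text{and}\qquad a_j>0\quad(j\ge2).\]
Mutate at $2,0,1,0$ in turn. Then the entry at $0$ changes only by being negated at the two mutations at $0$. At the end, all the hypotheses hold again with $(1,2,\dots,n-1)$ replaced by $(2,\dots,n-1,1)$.
\end{lem}

\begin{proof}
Put $\theta=a_0$, and let $J$ be the nonempty list $3,\dots,n-1$. By Lemma~\ref{lem:fork}, the $k$-orders at the four steps are as follows, with the mutated vertex underlined:
\[(0,1,\underline2,J),\qquad(2,\underline0,1,J),\qquad(2,\underline1,J,0),\qquad(2,J,\underline0,1).\]

\emph{Step 1.} Since $a_2>0$, the entries on $J$ increase and $a_2$ becomes negative. The numbers $a_0$, $a_1$ and $b_{01}$ do not change. For $j\in J$, let $\beta_j$ be the new weight between $0$ and $j$.

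\emph{Step 2.} We add $b_{01}[\theta]_+$ to $a_1$, which stays negative, and we add $\beta_j[\theta]_+$ to $a_j$ for $j\in J$. The entry $a_2$ does not increase, and $a_0$ becomes $-\theta$.

\emph{Step 3.} Since $a_1<0$, the entry $a_2$ decreases and $a_1$ becomes positive. The vertex $0$ and the list $J$ both come after $1$, so their entries and the weights $\beta_j$ do not change.

\emph{Step 4.} We subtract $\beta_j[\theta]_+$ from $a_j$ for $j\in J$, which cancels Step 2. We subtract $b_{20}[\theta]_+$ from the negative entry $a_2$. The entry $a_1$ does not decrease, and $a_0$ returns to $\theta$.

The final weak fork has point of return $0$ and order $(2,J,1)$, and $0\to3$. The entries on $J\cup\{1\}$ are positive, and $a_2+b_{02}[\theta]_+<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Proposition~\ref{prop:reach} and Lemma~\ref{lem:tree}, there is a finite sequence ending at a strong fork such that its concatenation with any forward path is monotone. Call the point of return $0$. Since $n\geq4$, after a reversal we may assume that $0$ has at least two out-neighbors. Label the other vertices $1,\dots,n-1$ in order, so that $0\to2$. Continue by repeating the word
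\[(2,0,1,0)\,(3,0,2,0)\cdots(n-1,0,n-2,0)\,(1,0,n-1,0).\]
This is a forward path, and the whole sequence is monotone and balanced.

At the strong fork, choose integer rows $a$ and $\tilde a$ that satisfy the hypotheses of Lemma~\ref{lem:block} with $a_0>0>\tilde a_0$. It suffices to take their entries at $1$ very negative. The lemma applies to each block in turn, so the two entries at $0$ have opposite signs forever. Mutating back gives the required initial rows.
\end{proof}

\begin{exmp}\label{ex:counter}
Take the quiver on $0,1,2,3$ with three arrows $i\to j$ for each $i<j$, and repeat the sequence $2,0,1,0,3,0$. The first mutation produces a strong fork and increases the sum of the weights, so the sequence is monotone by Lemma~\ref{lem:tree}. Two frozen rows evolve as follows.
\[\begin{array}{c|c|c}
\text{mutation}&a&\tilde a\\ \hline
 &(1,-4,1,1)&(-1,-4,1,1)\\
2&(1,-4,-1,4)&(-1,-4,-1,4)\\
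0&(-1,-1,-1,16)&(1,-4,-4,4)\\
1&(-1,1,-13,16)&(1,4,-52,4)\\
0&(1,1,-46,4)&(-1,7,-52,4)
\end{array}\]
The $c$-vector at vertex $0$ is $\pm(1,-1)$ at all times, so no quiver in the sequence is sign-coherent. The proof of Lemma~\ref{lem:tree} uses only the mutable part. The sequence is therefore monotone for every choice of frozen rows, and this example also refutes the reformulation of the conjecture in \cite[Section 7]{BN}.
\end{exmp}

\section{Low rank}\label{sec:low}

We now show that rank $4$ is the smallest rank in which the conjecture fails.

\begin{thm}\label{thm:low}
If $B$ is connected and skew-symmetrizable of rank at most $3$, then every monotone, weakly balanced sequence is coherent for $B$.
\end{thm}

Matrices of finite type have no infinite monotone sequences, and rank $2$ is \cite[Theorem 3.5]{GN}. So only rank $3$ remains.

\subsection{Reddening sequences}
We begin with a bound that is valid in every rank. In this subsection matrices are not normalized. We use the sign coherence theorem \cite[Corollary 5.5]{GHKK}: in any matrix obtained from a principal framing, each $c$-vector is nonnegative or nonpositive. By reversal, the same holds if the initial frozen part is minus the identity. A \emph{reddening sequence} turns the frozen part of the principal framing into minus a permutation matrix.

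\begin{prop}\label{prop:red}
Suppose that $B$ has a reddening sequence, and let $a$ be an integer row. There is a constant $K$ such that, after any sequence of mutations, the row $a$ and the frozen part $(c_{ik})$ of the principal framing satisfy $a_kc_{ik}\ge-K$ for all $i,k$.
\end{prop}

\begin{proof}
Let $d$ be a common multiple of the $d_i$. Extend $B$ to a skew-symmetrizable matrix of rank $n+1$ by adding a vertex $u$ with $b_{uk}=a_k$ and $b_{ku}=-(d/d_k)a_k$. Take its principal framing, and mutate only at the original vertices. The frozen rows have the form $(c_{i1},\dots,c_{in},\beta_i)$ for $i\le n$, together with the constant row $(0,\dots,0,1)$. Sign coherence in column $u$ gives $\beta_i\ge0$.

Let $\beta_i^*$ be the value of $\beta_i$ after a reddening sequence. At that point, replace each $\beta_i^*$ by $0$ and negate the constant row. Up to the order of its rows, the frozen part is now minus the identity. The increments of $\beta_i$ under mutation do not depend on $\beta_i$, so sign coherence gives $\beta_i-\beta_i^*\le0$ after any sequence.

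Thus $0\le\beta_i\le K:=\max_j\beta_j^*$ always. A mutation at $k$ changes $\beta_i$ by $\pm[c_{ik}b_{ku}]_+$, and $[c_{ik}b_{ku}]_+\ge-a_kc_{ik}$.
\end{proof}

\begin{rem}
Suppose that $B$ has a reddening sequence and that all principal $c$-vectors tend to infinity along $\M$. Then any two integer rows eventually have no entries of opposite sign. Gekhtman and Nakanishi suggested a growth hypothesis of this kind in the remarks following their conjecture.
\end{rem}

\subsection{Rank 3}

\begin{lem}\label{lem:rank3fork}
In rank $3$, every reduced, weakly balanced sequence that enters a fork is coherent.
\end{lem}

\begin{proof}
After discarding an initial segment, the weak forks along the sequence are all cyclic or all acyclic. Let $r$ be the point of return, $k$ the next vertex to be mutated, and $l$ the third vertex. In the acyclic case $k$ and $r$ are the source and the sink. So in both cases $\sign b_{kl}=\sign b_{lr}$.

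It follows that \eqref{eq:sigma} preserves the condition that $\sigma_i=\sign b_{ir}$ for $i\ne r$. With this choice of $\sigma$, each mutation feeds the vertex mutated just before it. Since every vertex occurs infinitely often, $G(\M)$ is strongly connected, and Theorem~\ref{thm:criterion} applies.
\end{proof}

For a rank $3$ matrix with weights $p,q,s$, the \emph{Markov constant} is
\[\MC=p^2+q^2+s^2\pm pqs,\]
with $+$ if the matrix is acyclic and $-$ if it is cyclic (cf.\ \cite{BBH}). It is an integer and is invariant under mutation. A connected acyclic matrix with $\MC\le3$ has finite type. If $\MC=4$, its weights are $(1,1,1)$, $(\sqrt2,\sqrt2,0)$ or $(1,\sqrt3,0)$, and we call it \emph{affine}.

Call a weight \emph{small} if it is less than $2$. It then equals $2\cos(\pi/h)$ with $h\in\{2,3,4,6\}$. Mutating alternately at its endpoints returns every extended matrix to itself, up to relabeling, after $h+2$ steps \cite[Section 6]{FZ1}. We call this cycle of seeds a \emph{polygon}.

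\begin{lem}\label{lem:polygon}
Let $B$ be connected of rank $3$.
\begin{enumerate}
\item The acyclic seeds on a polygon form a nonempty arc, and consecutive ones differ by a mutation at a source or sink.
\item If $\MC\ge5$, then two polygons through a cyclic seed share an acyclic seed.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Mutating an acyclic seed gives an acyclic seed exactly when the mutated vertex is a source or sink. If $h=2$, all four seeds are acyclic. Let $h\ge3$. Along a maximal run of cyclic seeds, the weights at the third vertex are the consecutive positive terms of a sequence $A\sin(\phi+l\pi/h)$, $l\in\Z$. So the run has $h-1$ or $h-2$ seeds. It is followed by an acyclic seed and then by two mutations at sources or sinks. This leaves no room for a second run among the $h+2$ seeds.

(2) Let the two small weights be $p\ge q\ge1$. They meet at a vertex $k$; let $s\ge1$ be the opposite weight. The mutation at $k$ lies on both polygons. If its result were cyclic, then $s'=pq-s$ would be at least $1$, so that $ss'\ge pq-1$. This would give $\MC=p^2+q^2-ss'\le p^2+1\le4$.
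\end{proof}

\begin{lem}\label{lem:coxeter}
Let $B$ be connected and acyclic of rank $3$, with $b_{ij}\ge0$ for $i<j$ and $\MC\ge5$. Let $\tau$ denote mutation at $1,2,3$ in turn, which fixes $B$. For each finite sequence $\omega$, there is a vector in $\{+,-\}^3$ that equals $\sign(\omega\tau^Na)$ for every nonzero integer row $a$ and all $N$ sufficiently large in terms of $a$. The same holds for $\tau^{-1}$.
\end{lem}

\begin{proof}
The statement for $\tau^{-1}$ follows from that for $\tau$ by reversal. We use unnormalized matrices. The sequence $3,2,1$ is a reddening sequence. The Weyl group with simple reflections $s_k(\alpha_j)=\alpha_j+|b_{kj}|\alpha_k$ for $j\neq k$ is infinite and irreducible. By Speyer's theorem \cite{S}, every initial segment of $s_1s_2s_3s_1s_2s_3\cdots$ is therefore reduced. Hence the roots
\[\alpha_1,\quad s_1\alpha_2,\quad s_1s_2\alpha_3,\quad s_1s_2s_3\alpha_1,\quad\dots\]
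are positive and distinct. By induction using \eqref{eq:mut}, they are the principal $c$-vectors at the successively mutated vertices. They tend to infinity, so Proposition~\ref{prop:red} shows that the entry of $a$ at the mutated vertex is eventually nonnegative.

From then on $\tau$ acts on $a$ by a fixed integer matrix $A$, a Coxeter element. Its characteristic polynomial is $(x+1)(x^2-(\MC-2)x+1)$. Since $\MC\ge5$, the largest root $\lambda>1$ is a quadratic irrational. Choose Galois conjugate eigenvectors $y,\bar y$ for $\lambda,\lambda^{-1}$ and a rational eigenvector $z$ for $-1$. For large $N$,
\[\tau^Na=\alpha\lambda^Ny+\bar\alpha\lambda^{-N}\bar y+\gamma(-1)^Nz,\qquad\alpha\in\mathbb Q(\lambda).\]
The three entries at the mutated vertices during one round are the value $U(\tau^Na)\ge0$ of a fixed unitriangular linear map $U$. If $\alpha=0$, this inequality forces $\gamma=0$, and so $a=0$. Thus $\alpha\ne0$ and $\alpha U(y)\ge0$, so the sign of $\alpha$ does not depend on $a$. Normalize $y$ so that $\alpha>0$. By continuity and homogeneity, $\lambda^{-N}\omega\tau^Na\to\alpha\,\omega(y)$.

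It remains to show that $\omega(y)$ has no zero entry. Mutation at $k$ has two linear branches, which are invertible integer matrices. Their values on a row differ by a multiple of row $k$ of $B$. So each branch carries the row space of $B$ onto the row space of $\mu_kB$. In particular, the row space of $B$ is a rational $A$-invariant plane, and must be spanned by $y$ and $\bar y$. Write $\omega(y)=yE$, where $E$ is a product of branches. If $(yE)_k=0$, then $(\bar yE)_k=0$ as well. Then column $k$ of $\omega(B)$ vanishes, contradicting connectedness.
\end{proof}

\begin{lem}\label{lem:affine}
An affine matrix of rank $3$ has no monotone, weakly balanced sequence.
\end{lem}

\begin{proof}
Start from the acyclic seeds and complete the polygons through them. This produces the following clusters, where $m\in\Z$, $i,j\in\{m,m+1\}$, and $R_m=R_{m+2}$.
\[\begin{array}{c|c|c|c}
\text{weights}&\text{acyclic clusters}&\text{cyclic clusters}&\text{height}\\ \hline
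(1,1,1)&\{z_m,z_{m+1},z_{m+2}\}&\{R_m,z_m,z_{m+2}\}&m\\
(\sqrt2,\sqrt2,0)&\{y_m,z_i,x_j\}&\{R_m,z_m,x_{m\pm1}\}&\text{sum of indices of $z$, $x$}\\
(1,\sqrt3,0)&\{y_m,z_i,x_j\}&\{x_m,z_{m-1},z_{m+1}\},&\text{mean index of the $z$'s}\\
&&\{R_m,z_{m-1},z_{m+1}\}&
\end{array}\]
Each pair of variables in a listed cluster lies in exactly two listed clusters, so the lists are complete. The clusters containing a given $R_m$ form a bi-infinite line, along which each step changes the height by $2$ in a consistent direction. Every other mutation changes the height by at most $1$.

Every cluster is within a bounded distance of both lines. So two clusters whose heights differ by $\eta$ are at distance at most $\eta/2+O(1)$. The same bound holds for labeled seeds. Indeed, the distance between two occurring labelings of one seed is bounded in terms of its exchange matrix, and there are finitely many such matrices.

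In $t$ steps, a monotone sequence must therefore change the height by at least $2t-O(1)$. Hence all but finitely many of its steps lie on one of the two lines, and the vertex carrying $R_m$ is mutated only finitely often.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $B$ have rank $3$, and let $\M$ be monotone and weakly balanced. By Lemma~\ref{lem:rank3fork}, we may assume that $\M$ never enters a fork.

We first show that $B^{(t)}$ has a small weight for all large $t$. Suppose that $B^{(t)}$ has none, with $t\ge1$. If it were acyclic, the next step would enter a fork, so it is cyclic. Let $p\ge q$ be the weights at $m_t$ and let $s$ be the third weight. Since $(B^{(t)},m_t)$ is not a weak fork, $s<p$. The third weight of $B^{(t-1)}$ is then $pq-s>p$. So $B^{(t-1)}$ also has no small weight, and the sum of the squares of its weights is a larger integer. Such times $t$ therefore form a finite initial segment.

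By Lemma~\ref{lem:polygon}(1), the mutation class contains an acyclic matrix. By Lemma~\ref{lem:affine} and the absence of monotone sequences in finite type, $\MC\ge5$.

Consider a late step, at a vertex $k$. If a weight at $k$ is small, the step lies on a polygon. Otherwise the opposite weight is small both before and after the step. The corresponding entry cannot change by $4$ or more, so $k$ is a source or sink of an acyclic seed.

Fix a late seed of $\M$ and an acyclic seed $x$ on a polygon through it. Let $\Sigma$ be the set of seeds obtained from $x$ by mutations at sources and sinks, up to relabeling. Call a seed \emph{good} if it lies in $\Sigma$ or on a polygon meeting $\Sigma$. By Lemma~\ref{lem:polygon}, acyclic good seeds lie in $\Sigma$, and every polygon through a good seed meets $\Sigma$. By the previous paragraph and induction, all later seeds of $\M$ are good.

Each seed in $\Sigma$ is within a bounded distance of some $\tau^Nx$ with $N\in\Z$. So, up to relabeling, the seed at a large time $t$ is $\omega_t\tau^{N_t}x$, where $\omega_t$ belongs to a fixed finite set of sequences. This identification uses only polygons, so it is valid for all frozen rows at once. A monotone sequence never repeats a seed, so $|N_t|\to\infty$. Lemma~\ref{lem:coxeter} now shows that $\M$ is coherent.
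\end{proof}

\end{document}
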